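\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\la}{\lambda}
\newcommand{\bl}{\bar\lambda}
\newcommand{\bz}{\bar z}
\newcommand{\bu}{\bar u}
\newcommand{\bv}{\bar v}
\newcommand{\bx}{\bar\xi}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ve}{\varepsilon}
\newcommand{\mm}{\mathsf m}
\newcommand{\vA}{\mathbf A}
\newcommand{\vC}{\mathbf C}
\newcommand{\vD}{\mathbf D}
\newcommand{\vV}{\mathbf V}
\newcommand{\vW}{\mathbf W}
\newcommand{\vX}{\mathbf X}
\newcommand{\vY}{\mathbf Y}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
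\newcommand{\cN}{\mathcal N}

\title{\large\bf Scalar products of $U_q(\widehat{sl}(2|1))$ Bethe vectors and
correlation functions of the $q$-deformed supersymmetric $t$-$J$ model
at arbitrary filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute all equal-time ground state correlation functions of the
$q$-deformed supersymmetric $t$-$J$ model in the thermodynamic limit, at
arbitrary hole density and magnetization. Each entry of the reduced density
matrix of $m$ sites is an $m$-fold integral of a $2m\times2m$ determinant,
built from the solution of one pair of linear integral equations. The
probability of $m$ consecutive holes is a Pfaffian. The isotropic model is
included, its unpolarized state being defined as the limit of vanishing
magnetization. The main algebraic step is that the scalar product of a nested
Bethe eigenvector with an arbitrary Bethe vector is a single determinant. We
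also prove the identification of the ground state and the condensation of its
Bethe roots.
\end{abstract}

\section{Introduction}

Every ground state correlation function of the spin-$\frac12$ XXZ chain is a
multiple integral. The Kyoto group found these integrals as traces of vertex
operators \cite{JMMN,JM}. Kitanine, Maillet and Terras \cite{KMT} recovered
them from the Bethe ansatz and extended them to a chain in a magnetic field,
where the Fermi sea is only partly filled. Their method rests on Slavnov's
theorem \cite{Sl} that the scalar product of an eigenvector with an arbitrary
Bethe vector is a determinant. The thermodynamic limit was justified later
\cite{Koz}. For models solved by a nested Bethe ansatz, vertex operators still
give formulae when the Fermi seas are full \cite{Koy}. For partly filled seas
the obstacle has been the lack of an analogue of Slavnov's theorem.

The supersymmetric $t$-$J$ model \cite{Su,Sch} and its $q$-deformation
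\cite{PS,FK} are models of this kind. They describe holes moving in an
antiferromagnet, so the dependence on the filling is the main point of interest.
The energy and the excitations \cite{Sch,BBO} and the critical exponents
\cite{KY} have long been known from the Bethe ansatz. Yang and Zhang \cite{YZ}
attacked the correlation functions by identifying the space of states,
hypothetically, with tensor products of level-one $U_q(\widehat{sl}(2|1))$-modules
and their duals. Their traces are labelled by an integer and contain no
continuous parameter for the filling. On a finite chain, local operators can be
expressed through the monodromy matrix \cite{GK}, and correlation functions
through sums of products of determinants \cite{ZYZ}. The work closest to ours
is that of Hutsalyuk, Liashyk, Pakuliak, Ragoucy and Slavnov \cite{H1,H2}. In
the isotropic case they found determinants for the highest coefficient of the
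scalar product, for form factors, and for scalar products in which both vectors
are constrained by Bethe-type equations. A recent study of the dynamical
correlations is \cite{GW}. To our knowledge, no exact formula for the reduced
density matrices of the infinite chain at general filling has been given.

In this paper we obtain such a formula, Theorem~\ref{main}. Section 2 defines
the model and its Bethe vectors. In section 3 we prove the analogue of Slavnov's
theorem: one vector is an eigenvector, the other is unconstrained, and the
scalar product is one determinant. When the two vectors differ in boundedly many
parameters, this determinant is a bounded rank modification of the Gaudin
determinant. In section 4 we identify the ground state and prove the
condensation of its roots. Section 5 expands the action of local operators in
Bethe vectors. In section 6 we sum the expansion, take the limit and derive the
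Pfaffian formula. We use no hypothesis on completeness, on strings or on the
space of states. We do not study long-distance asymptotics.

\section{Preliminaries}

\subsection{The model}

Fix $-1\le q<0$. The basis vectors $|1\rangle,|2\rangle,|3\rangle$ of
$\mathbb C^3$ stand for an up spin, a down spin and a hole. Let $E_{ij}$ be the
matrix units, and put
\begin{gather}
e=\sum_{i\ne j}E_{ij}\otimes E_{ji}
-\sum_{i>j}\bigl(qE_{ii}\otimes E_{jj}+q^{-1}E_{jj}\otimes E_{ii}\bigr)
-(q+q^{-1})E_{33}\otimes E_{33},\notag\\
H=-\sum_{j\in\mathbb Z/L\mathbb Z}e_{j,j+1}.
\end{gather}
Tensor products are ungraded. The matrix $e$ is symmetric and
$e^2=-(q+q^{-1})e$. Up to a constant and the signs of basis vectors, it is the
two-site Hamiltonian of \cite{YZ}.

The number $N_i$ of sites in the state $|i\rangle$ is conserved. Suppose that
$N_1,N_2$ are odd, and write the creation operators of up spins to the left of
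those of down spins. Then $H-(q+q^{-1})N_3$ is the matrix of
\[
\sum_j\Bigl(-\sum_{\sigma}(c^\dagger_{j\sigma}c_{j+1,\sigma}+{\rm h.c.})
+S^+_jS^-_{j+1}+S^-_jS^+_{j+1}
+q^{-1}n_{j\uparrow}n_{j+1,\downarrow}+q\,n_{j\downarrow}n_{j+1,\uparrow}\Bigr)
\]
with double occupancy excluded. At $q=-1$ this is the $t$-$J$ model with
$J=2t=2$. An even $N_1$ or $N_2$ corresponds to an antiperiodic boundary
condition for that spin.

By the Perron--Frobenius theorem, each sector $(N_1,N_2,N_3)$ has a unique
normalized ground state $\Omega$ with positive components. Reflection combined
with $1\leftrightarrow2$ preserves $H$, so we take $N_1\ge N_2$. We write
$a=N_2+N_3$ and $b=N_3$. The \emph{thermodynamic limit} means
\begin{equation}\label{TL}
L\to\infty,\qquad N_i/L\to n_i>0,\qquad\text{with } n_1>n_2\text{ if }q=-1 .
\end{equation}
The case $q=-1$, $n_1=n_2$ is treated in Corollary~\ref{zero}.

\subsection{Notation}

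Let $x^+=q^2x+q$, and let $x\mapsto x^-$ be the inverse map. Set
\begin{gather*}
d(x,y)=x-y,\qquad h(x,y)=qx-q^{-1}y+1=q(x-y^-)=q^{-1}(x^+-y),\\
f=h/d,\qquad\gamma(x)=h(x,x),\\
t(y,x)=\frac1{y-x}-\frac1{y^+-x}=\frac{\gamma(y)}{d(y,x)h(y,x)},\qquad
g(y,x)=\frac1{y-x}-\frac1{y-x^-}.
\end{gather*}
Then $\gamma(x^\pm)=q^{\pm2}\gamma(x)$. A barred letter denotes a list. A list
in an argument of $d,h,f$ or $\gamma$ means the product over its entries. We
write $\bl_j$ for $\bl$ without $\la_j$. Complex numbers are \emph{generic} if
they lie in pairwise distinct infinite orbits of $x\mapsto x^+$.

\subsection{Bethe vectors}

We use the explicit form of the nested Bethe wave function (cf.\ \cite{Su,TV}).
Take $L$ inhomogeneities $\bx$, $a$ variables $\bu$ and $b$ variables $\bv$,
said to have colours $0,1,2$. Define pair weights
\begin{gather*}
\zeta(u,\xi)=d(u,\xi),\qquad\zeta(\xi,u)=h(u,\xi),\qquad\zeta(u,u')=h(u,u'),\\
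\zeta(v,u)=d(v,u),\qquad\zeta(u,v)=h(v,u),
\end{gather*}
put $\zeta=1$ for the other pairs of colours, and extend $\zeta$
multiplicatively to sets.

Given a word $\alpha\in\{1,2,3\}^L$, distribute all the variables into sets
$S_1,\dots,S_L$, where $S_j$ has the form $\{\xi_j\}$, $\{\xi_j,u\}$ or
$\{\xi_j,u,v\}$ according as $\alpha_j=1,2,3$. The sign of a distribution is the
product of the signs of the resulting permutations of $\bu$ and $\bv$. The Bethe
vector $\Psi(\bu,\bv)$ and its dual have components
\begin{equation}\label{Psi}
\Psi_\alpha=\sum\sgn\prod_{j<k}\zeta(S_j,S_k),\qquad
\Psi^*_\alpha=\sum\sgn\prod_{j<k}\zeta(S_k,S_j)\prod_j\gamma(S_j^\circ).
\end{equation}
The sums run over distributions, and $S_j^\circ$ is $S_j$ without its variable
of highest colour. Both vectors are antisymmetric in $\bu$ and in $\bv$. The
pairing $\langle\ ,\ \rangle$ is bilinear.

Let $\iota_n(x)=(c_n-x)/\gamma(x)$, where $c_0=0$ and $c_{n+1}=c_n^-$, so that
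$\gamma(\iota_nx)=q^{-2n}/\gamma(x)$. Apply $\iota_n$ to the variables of colour
$n$. This replaces each nontrivial weight $\zeta(x,y)$ by
$\zeta(y,x)/\gamma(x)\gamma(y)$, times a constant depending only on the unordered
pair of colours. Hence
\begin{equation}\label{inv}
\Psi\circ\iota={\rm const}\cdot
\gamma(\bx)^{-a}\gamma(\bu)^{2-L-a-b}\gamma(\bv)^{1-a}\,\Psi^* .
\end{equation}

\begin{Proposition}\label{exch}
Interchanging $\xi_j$ and $\xi_{j+1}$ multiplies $\Psi$ by
\[
1+\frac{\xi_{j+1}-\xi_j}{h(\xi_{j+1},\xi_j)}\,e_{j,j+1}.
\]
The scalar product $\langle\Psi^*(\bl,\bz),\Psi(\bu,\bv)\rangle$ is symmetric
in $\bx$.
\end{Proposition}

\begin{proof}
The first statement is checked in appendix A. By \eqref{inv}, $\Psi^*$ obeys the
same relation with $\xi_j$ and $\xi_{j+1}$ interchanged in the matrix. The two
matrices are symmetric, and they are mutually inverse because
$e^2=-(q+q^{-1})e$.
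\end{proof}

The Bethe equations for $a$ roots $\bl$ and $b$ roots $\bz$ are
$\fa(\la_j)=-1$ and $\fb(z_l)=1$, where
\begin{equation}\label{BE}
\fa(x)=(-1)^a\frac{f(\bz,x)\,h(x,\bl)}{f(x,\bx)\,h(\bl,x)},\qquad
\fb(y)=(-1)^{b-1}f(y,\bl).
\end{equation}
We only consider solutions at which no linear factor in these equations
vanishes.

\begin{Proposition}\label{eig}
If $(\bl,\bz)$ solves the Bethe equations at $\bx=0$, then
$H\Psi(\bl,\bz)=-\sum_jt(\la_j,0)\,\Psi(\bl,\bz)$.
\end{Proposition}

\begin{proof}
Put $\partial_j=\partial/\partial\xi_j$. Proposition~\ref{exch} gives
$e_{j,j+1}\Psi=(\partial_j-\partial_{j+1})\Psi$ at $\bx=0$ for $j<L$.

Let $\Lambda(\xi)=1/f(\bl,\xi)$. Moving the first site to the end multiplies a
term of \eqref{Psi} by $\Lambda(\xi_1)$ times $1$, $-1/\fa(\la)$ or
$-\fb(z)/\fa(\la)$, according as $S_1=\{\xi_1\}$, $\{\xi_1,\la\}$ or
$\{\xi_1,\la,z\}$. On the hyperplane $\sum\xi_j=0$ the Bethe equations hold to
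first order. So, with $U$ the cyclic shift,
$\Psi|_{\xi_2,\dots,\xi_L,\xi_1}=\Lambda(\xi_1)U\Psi$ to first order there.
Applying $\partial_L-\partial_1$ gives
$e_{L,1}\Psi=(\partial_L-\partial_1)\Psi-(\log\Lambda)'(0)\Psi$.
Now add the $L$ relations.
\end{proof}

\section{Scalar products}

\subsection{An interpolation lemma}

We characterize scalar products by wheel conditions of the kind introduced by
Feigin and Odesskii \cite{FO}. Let $\omega$ be $\infty$ or a zero of $\gamma$.
Let $\mathcal F_\omega(\bx)$ be the space of polynomials $F(\bu,\bv)$ which are
antisymmetric in $\bu$ and in $\bv$, have degree at most $L+a+b-2$ in each $u_j$
and at most $a-1$ in each $v_l$, and satisfy
\begin{itemize}
\item[(W1)] $F=0$ if $u_1=\xi$ and $u_2=\xi^-$, for some $\xi\in\bx$;
\item[(W2)] $F=0$ if $u_1=v_1$ and $u_2=v_1^+$;
\item[(W3)] $F=0$ if $u_1=v_1=\omega$.
\end{itemize}
For $\omega=\infty$, (W3) means that the coefficient of $u_1^{L+a+b-2}v_1^{a-1}$
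is zero. A condition involving an absent variable is void.

The components of $\Psi$ belong to $\mathcal F_\infty(\bx)$. Indeed, in a nonzero
term with $u_1=\xi$ and $u_2=\xi^-$, the variable $u_1$ is not to the left of
$\xi$ and $u_2$ is not to its right. The term then contains $h(u_2,u_1)=0$. The
same argument gives (W2). For (W3), note that $u_1$ and $v_1$ either share a site
or share a linear factor.

For $q\ne-1$ the components of $\Psi^*$ belong to $\mathcal F_\omega(\bx)$ with
$\gamma(\omega)=0$. Here (W1) and (W2) follow by reflecting the argument, and
every term contains one of $\gamma(u_1)$, $d(v_1,u_1)$, $h(v_1,u_1)$.

\begin{Lemma}\label{uniq}
Let $\bx$ be generic. If $F\in\mathcal F_\omega(\bx)$ vanishes whenever $\bu$
consists of distinct entries of $\bx$, then $F=0$.
\end{Lemma}

\begin{proof}
We use induction on $a$, first for $b=0$ and then for all $b$. The case $a=0$ is
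clear. Fix $\xi\in\bx$, and let $\bu',\bv'$ be $\bu,\bv$ without their last
entries.

If $b>0$, then antisymmetry, (W1) and (W2) show that $F|_{u_a=v_b=\xi}$ is
divisible by
\[
d(\bu',\xi)\,d(\bu',\xi^-)\,d(\bu',\xi^+)\,d(\bv',\xi).
\]
The quotient satisfies the hypotheses of the lemma for the other $L-1$ sites,
with $(a-1,b-1)$ in place of $(a,b)$. So it is zero. Therefore $F|_{u_a=\xi}$ is
divisible by $d(\bu',\xi)d(\bu',\xi^-)d(\bv,\xi)$, and this holds for $b=0$ too.
This quotient satisfies the hypotheses for $(L-1,a-1,b)$, and is zero.

Thus $F=d(\bu,\bx)F_0$, where $F_0$ has degree at most $a+b-2$ in each $u_j$ and
satisfies (W2) and (W3). If $b=0$ or $b>a$, antisymmetry and the degree bounds
give $F_0=0$. If $0<b<a$, apply the case $b=0$ to $F_0$, with the $b$
inhomogeneities $\bv^+$; its vanishing hypothesis is void. If $a=b\ge2$, then
$F_0$ is the Vandermonde determinant of $\bv$ times a polynomial in $\bu$
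divisible by $\prod_{j<k}(u_j-u_k)\prod_{j\ne k}(u_j-u_k^+)$. This product has
degree $3(a-1)>2a-2$ in $u_1$, so $F_0=0$. If $a=b=1$, then $F_0$ is constant and
(W3) applies.
\end{proof}

\subsection{The determinant formula}

Introduce the polynomial
\begin{align}
\cB(y,v)&=\frac{d(y,\bu)h(v,\bu)-h(y,\bu)d(v,\bu)}{y-v}\notag\\
&=\sum_{j=1}^a\gamma(u_j)\prod_{k<j}d(y,u_k)h(v,u_k)\prod_{k>j}h(y,u_k)d(v,u_k).
\label{Bez}
\end{align}
The sum telescopes, since $d(y,u)h(v,u)-h(y,u)d(v,u)=(y-v)\gamma(u)$. Define
column vectors, with an upper block indexed by $j\le a$ and a lower block indexed
by $l\le b$:
\begin{gather*}
\vA(y)=\binom{d(y,\bl)\,t(y,\la_j)}{\cB(y,v_l)},\qquad
\vD(y)=\binom{h(y,\bl)\,t(y,\la_j)}{(-1)^{b-1}\cB(y,v_l)},\\
\vC(x)=q^ah(x,\bx)\,d(\bz,x)\,\vA(x^-)-d(x,\bx)\,h(\bz,x)\,\vD(x).
\end{gather*}
We write $\vA(\bz)$ for the list of columns $\vA(z_l)$, and so on. The sign
$\doteq$ means equality up to a factor $\pm q^n$, whose sign and exponent depend
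only on $a$ and $b$.

The next lemma is a version, for general $q$, of the determinant for the highest
coefficient in \cite{H1}.

\begin{Lemma}\label{high}
Let $L=a$ and $\bu=\bx$. For arbitrary $\bl,\bz,\bv$,
\[
\langle\Psi^*(\bl,\bz),\Psi(\bu,\bv)\rangle\doteq
\prod_{j\ne k}h(u_j,u_k)\,
\frac{d(\bl,\bu)\,h(\bz,\bl)}{h(\bz,\bu)}\,\det\bigl(\vA(\bu^-),\vA(\bz)\bigr).
\]
\end{Lemma}

\begin{proof}
By continuity we may take $q\ne-1$ and $\bx$ generic. Let $\gamma(\omega)=0$. We
show that the right side, as a function of $(\bl,\bz)$, lies in
$\mathcal F_\omega(\bx)$.

Up to a constant, the factor $d(\bl,\bu)h(\bz,\bl)$ multiplies each column
$\vA(y)$ by $h(y,\bl)$. The entries become
\begin{equation}\label{cleared}
\gamma(y)\,d(y,\bl_j)\,h(y,\bl_j),\qquad h(y,\bl)\,\cB(y,v_l).
\end{equation}
Two columns coincide when $z_l=u_k^-$, so division by $h(\bz,\bu)$ leaves a
polynomial. Its degree in $z_l$ is at most $(2a-1)-a$. In the original matrix the
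first row has degree $-1$ in $\la_1$, the other upper rows have degree $1$, and
the lower rows have degree $0$. So the degree in $\la_1$ is at most $2a+b-2$. The
column \eqref{cleared} vanishes if $y$ and $y^+$ both occur in $\bl$, which gives
(W1) and (W2). It also vanishes if $y=\la_1=\omega$, which gives (W3).

By Lemma~\ref{uniq} it remains to compare the two sides at $\bl=\bu$. There the
column \eqref{cleared} with $y=u_k^-$ has only its $k$-th entry nonzero. So the
right side is
\[
\doteq\gamma(\bu)\prod_{j\ne k}d(u_j,u_k)h(u_j,u_k)^2\cdot\det\cB(z_k,v_l).
\]
On the left, only the distributions with $u_j\in S_j$ for all $j$ survive in
$\Psi$ and $\Psi^*$. The Cauchy--Binet formula and \eqref{Bez} give the same
value.
\end{proof}

\begin{Theorem}\label{slav}
Let $(\bl,\bz)$ solve the Bethe equations, and let the entries of $\bx,\bl,\bz$
be generic. Then for all $\bu,\bv$,
\begin{equation}\label{SP}
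\langle\Psi^*(\bl,\bz),\Psi(\bu,\bv)\rangle\doteq
d(\bl,\bx)\,h(\bz,\bl)\,
\frac{\det\bigl(\vC(\bu),\vA(\bz)\bigr)}{\gamma(\bu)\,d(\bz,\bu)\,h(\bz,\bu)}.
\end{equation}
\end{Theorem}

\begin{proof}
We show that the right side lies in $\mathcal F_\infty(\bx)$. The upper entries
of $\vC(x)/\gamma(x)$ are
\[
\frac{(-1)^{a-1}h(x,\bx)d(\bz,x)h(\bl_j,x)-d(x,\bx)h(\bz,x)h(x,\bl_j)}{x-\la_j}.
\]
Since $\fa(\la_j)=-1$, they are polynomials, of degree at most $L+a+b-2$. Also
\[
\cB(u_k,v)=\gamma(u_k)d(v,\bu_k)h(u_k,\bu_k),\qquad
\cB(u_k^-,v)=(-q)^{1-a}\gamma(u_k)h(v,\bu_k)h(\bu_k,u_k).
\]
So the lower entries of $\vC(u_k)/\gamma(u_k)$ are polynomials of degree at most
$L+a+b-1$ in $u_k$.

Since $\fb(z_l)=1$, the columns $\vD(z_l)$ and $\vA(z_l)$ are proportional. Hence
$\vC(u_k)$ is proportional to $\vA(z_l)$ when $u_k=z_l$ or $u_k=z_l^+$. The right
side of \eqref{SP} is therefore a polynomial. It is antisymmetric, and has degree
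at most $a-1$ in each $v_l$.

Outside the first column, only the lower entries depend on $u_1$, with degree at
most $2$. So the determinant divided by $\gamma(u_1)$ has degree at most
$(L+a+b-2)+2b$ in $u_1$. This is the required bound. Only terms which use an
upper entry of the first column can attain it. The coefficient of $v_1^{a-1}$ in
$\cB(y,v_1)$ is $h(y,\bu)-q^ad(y,\bu)$, of degree at most $1$ in $u_1$. This
gives (W3).

In the situation of (W2), the row of $v_1$ vanishes. In that of (W1), we have
$\cB(\xi^-,v)=0$. The first two columns are multiples of $\vA(\xi^-)$ and
$\vD(\xi^-)$, and so they are proportional.

By Lemma~\ref{uniq} and the symmetry in $\bx$, it suffices to check \eqref{SP}
when $\bx=(\bx',\bu)$. Then $\Psi(\bu,\bv)$ is supported on words whose first
$L-a$ letters are $1$. The left side is $d(\bl,\bx')h(\bu,\bx')$ times the
expression in Lemma~\ref{high}. On the right,
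$\vC(u_k)=q^ah(u_k,\bx)d(\bz,u_k)\vA(u_k^-)$, which gives the same result.
\end{proof}

\subsection{Reduction to the Gaudin matrix}

Let $w,w'$ run over all the roots $\bl,\bz$. The Gaudin matrix is
$G_{ww'}=D_w\delta_{ww'}+K(w,w')$, where
\begin{gather*}
D_\la=(\log\fa)'(\la),\qquad D_z=-(\log\fb)'(z),\\
K(\la,\la')=\frac1{\la'^--\la}-\frac1{\la'^+-\la},\quad
K(\la,z)=t(z,\la),\quad K(z,\la)=g(z,\la),\quad K(z,z')=0.
\end{gather*}
Up to transposition and conjugation by a diagonal matrix of signs, $G$ is the
Jacobian of the functions $\log\fa(\la_j)$ and $-\log\fb(z_l)$.

Keep the hypotheses of Theorem~\ref{slav}. Let $\bu$ be obtained from $\bl$, up
to order, by replacing a subset $\bar\mu$ by a subset $I$ of $\bx$. Let the
entries of $\bv$ lie in $\bz\cup I$. We consider rows with entries indexed by
$(\bu,\bz)$.

Let $G_w$ be row $w$ of $G$, extended to the columns $\xi\in I$ by
$G_{\la\xi}=t(\xi^-,\la)$ and $G_{z\xi}=0$. Let $\mathcal P$ be the span of the
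functions $1/(y-\mu)$, $\mu\in\bar\mu$. It has a basis $(p_\xi)_{\xi\in I}$ with
$p_\xi(\xi')=\delta_{\xi\xi'}$. For $p\in\mathcal P$, let $[p]$ be the row with
entry $p(u^-)$ in column $u$ and entry $p(z)$ in column $z$. Finally, put
$d_*(x,y)=x-y$ for $x\ne y$ and $d_*(x,x)=1$.

\begin{Proposition}\label{red}
We have
\begin{gather*}
\langle\Psi^*(\bl,\bz),\Psi(\bu,\bv)\rangle\doteq
d(\bl,\bx)\,h(\bz,\bl)\,\Pi(\bu,\bv)\det M,\\
\Pi(\bu,\bv)=\frac{h(\bu,\bx)\,h(\bl,\bu)\,h(\bv,\bu)\,d_*(\bv,\bu)}
{\gamma(\bu)\,h(\bz,\bu)\,d(\bv,\bl)}.
\end{gather*}
The rows of $M$ are indexed by $(\bl,\bv)$. Row $\la$ is $G_\la$, row $v=\xi$ is
$[p_\xi]$, and row $v=z$ is $G_z+\sum_{\xi\in I}g(z,\xi)[p_\xi]$. In particular,
\begin{equation}\label{norm}
\langle\Psi^*(\bl,\bz),\Psi(\bl,\bz)\rangle\doteq
d(\bl,\bx)\,h(\bl,\bx)\,h(\bz,\bl)\prod_{j\ne k}h(\la_j,\la_k)\,\det G .
\end{equation}
\end{Proposition}

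\begin{proof}
Put $\hat\vA(y)=\vA(y)/d(y,\bl)$ and $\hat\vD(y)=\vD(y)/h(y,\bl)$. Then
\[
\vC(x)=(-1)^ah(x,\bx)d(\bz,x)h(\bl,x)\,\bigl(\hat\vA(x^-)-\fa(x)\hat\vD(x)\bigr).
\]
Take the scalar factors out of the columns of \eqref{SP}. Since $\fa(\la)=-1$ and
$\fa(\xi)=0$, the upper rows become the $G_\la$.

Let $R(y)=d(y,\bu)/d(y,\bl)=d(y,I)/d(y,\bar\mu)$, and divide row $v$ by
$h(v,\bu)d_*(v,\bu)/d(v,\bl)$. Together with the column factors, this produces
$\Pi$. The factor $d(\bz,\bl)$ from the columns $z$ is absorbed by the
normalization of the rows, as follows. The determinant in \eqref{SP} equals, up
to sign,
\[
h(\bu,\bx)d(\bz,\bu)h(\bl,\bu)\cdot d(\bz,\bl)\cdot
\frac{h(\bv,\bu)d_*(\bv,\bu)}{d(\bv,\bl)}
\]
times the new determinant. The factor $d(\bz,\bl)$ is nonzero and independent of
$\bx,\bu,\bv$; in this proposition we include it in the constant implied by
$\doteq$. It cancels from all the ratios considered below.

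Row $v=\xi$ is now $[p_\xi]$, because $p_\xi(y)=R(y)/\bigl(R'(\xi)(y-\xi)\bigr)$.
In row $v=z$ the entries of $\hat\vA$ and $\hat\vD$ are $\varphi_1-\fb\varphi_2$
and $\varphi_1/\fb-\varphi_2$, where
\[
\varphi_1(y)=\frac{R(y)}{R(z)(y-z)}=\frac1{y-z}+p_1(y),\qquad
\varphi_2(y)=\frac{R(y^+)}{R(z^+)(y-z)}=\frac1{y-z}+p_2(y^+),
\]
with $p_1,p_2\in\mathcal P$. We have $\fb(\la^-)=1/\fb(\la)=0$, $\fb(z')=1$ and
$\varphi_2(\xi^-)=0$. So this row equals $G_z+[p_1]-[p_2]^+$, where $[p]^+$ has
the entries $p(\la^+)$, $p(\xi)$, $p(z'^+)$ in the columns $\la,\xi,z'$.

For $p=1/(y-\mu)$, the row $[p]-[p]^+$ is $G_\mu$. Row operations therefore turn
row $z$ into $G_z+[p_1-p_2]$. Finally $\varphi_1(\xi)=\varphi_2(\xi^-)=0$ gives
$(p_1-p_2)(\xi)=g(z,\xi)$.
\end{proof}

\section{The ground state}

In this section $\bx=0$. We use continuation in the anisotropy, an idea of Yang
and Yang \cite{YY}; see \cite{Koz,DK} for rigorous treatments of the XXZ case.

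\subsection{Root densities}

Let $p=|q|$ and $\ve=1-p^2$. Define curves $x_n$ and continuous odd functions
$\theta_n$ by
\[
x_n(\phi)=\frac{p^{1-n}e^{i\ve\phi}-p}{\ve},\qquad
e^{i\theta_n(\phi)}=\frac{e^{i\ve\phi}-p^n}{1-p^ne^{i\ve\phi}}.
\]
At $p=1$ these are read as the limits $x_n=\frac n2+i\phi$ and
$\theta_n=2\arctan(2\phi/n)$. The functions $\theta_n$ are also defined at $p=0$,
where $\theta_n(\phi)=\phi$. The curves are disjoint, $x_n^\pm=x_{n\mp2}$, and
$x_0(0)=0$. On the curve $x_n$ the map $\iota_n$ is complex conjugation.

The functions $K_n=\theta_n'/2\pi$ are positive probability densities on
$\mathbb T=\mathbb R/(2\pi/\ve)\mathbb Z$, which is $\mathbb R$ if $p=1$. They
satisfy $K_2=K_1*K_1$. The root densities are defined by
\begin{equation}\label{dens}
\begin{gathered}
\varrho_1=K_1-K_2*\mm_1+K_1*\mm_2,\qquad\varrho_2=K_1*\mm_1,\qquad
\mm_i=\varrho_i1_{[-B_i,B_i]},\\
\int\mm_1=n_2+n_3,\qquad\int\mm_2=n_3,\qquad\varrho_i\ge0,\qquad B_i\le\pi/\ve .
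\end{gathered}
\end{equation}
The \emph{Fermi arcs} are $\Gamma_i=x_i([-B_i,B_i])$, oriented by increasing
$\phi$.

We need two facts about the kernels. First, let
$\mathcal K=\left(\begin{smallmatrix}K_2&-K_1\\-K_1&0\end{smallmatrix}\right)$
act by convolution on $L^2(\mathbb T)^2$. For real $F=(F_1,F_2)$,
\begin{equation}\label{coer}
(F,(1+\mathcal K)F)=\|F_1\|^2+\|F_2-K_1*F_1\|^2\ge\tfrac13\|F\|^2 .
\end{equation}
Second, the solution of $\kappa+K_2*\kappa=K_1$ is positive and has integral
$\frac12$. By Fourier transformation it is $1/(2\cosh\pi\phi)$ for $p=1$, a
periodization of a rescaling of this function for $0<p<1$, and a constant for
$p=0$. The first equation in \eqref{dens} is equivalent to
\begin{equation}\label{pos}
\varrho_1=\kappa+\kappa*\mm_2+\kappa*K_1*(\varrho_1-\mm_1).
\end{equation}

For $\la_j=x_1(\phi_j)$ and $z_l=x_2(\psi_l)$ define counting functions by
\[
2\pi LZ_1(\phi)=L\theta_1(\phi)-\sum_j\theta_2(\phi-\phi_j)
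+\sum_l\theta_1(\phi-\psi_l),\qquad
2\pi LZ_2(\phi)=\sum_j\theta_1(\phi-\phi_j).
\]
Then $\fa\circ x_1=(-1)^ae^{2\pi iLZ_1}$ and
$\fb\circ x_2=(-1)^{b-1}e^{-2\pi iLZ_2}$. So the Bethe equations follow from
\begin{equation}\label{log}
LZ_1(\phi_j)=j-\frac{a+1}2,\qquad LZ_2(\psi_l)=l-\frac{b+1}2 .
\end{equation}

Call a real solution of \eqref{log} \emph{regular} if both lists are increasing
and symmetric about $0$, and $Z_1'\ge0$ on $[\phi_1,\phi_a]$. Note that $Z_2'>0$
always. Over one period, $LZ_1$ increases by $L-a+b\ge a$ and $LZ_2$ by $a\ge b$.
Hence a regular solution lies in $(-\pi/\ve,\pi/\ve)$.

\begin{Lemma}\label{cond}
Take regular solutions with $L\to\infty$, $N_i/L\to n_i>0$ and parameters
$p_L\to p\in[0,1]$. If $p=1$, assume $n_1>n_2$. Then \eqref{dens} has exactly one
solution. It has $B_i<\infty$ and $\varrho_i>0$. Moreover $\phi_a\to B_1$,
$\psi_b\to B_2$, and $Z_i'\to\varrho_i$ locally uniformly. For large $L$ the
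Jacobian of \eqref{log} is nonzero.
\end{Lemma}

\begin{proof}
Pass to a subsequence on which $\phi_a,\psi_b$ tend to $B_1,B_2\in[0,\infty]$,
and the counting measures divided by $L$ tend vaguely to $\mm_1,\mm_2$. The
kernels are uniformly small far from the period lattice. So the $Z_i'$ converge
locally uniformly to the functions $\varrho_i$ given by the first two equations
of \eqref{dens}. By monotonicity, the number of roots in an interval between the
extreme roots differs by at most $1$ from the integral of $LZ_i'$. Hence
$\mm_i=\varrho_i1_{[-B_i,B_i]}$.

By \eqref{pos}, the $L^1$ norm of the negative part of $\varrho_1$ is at most
half of itself. So $\varrho_1\ge0$, and then $\varrho_1\ge\kappa>0$. If $B_i$ is
finite, $\mm_i$ has the mass prescribed in \eqref{dens}; in any case its mass is
at most that. In particular $B_1>0$ and $\varrho_2>0$.

An infinite $B_i$ requires $p=1$. If $B_1=\infty$, integration gives
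$2\int\mm_1=1+\int\mm_2$. If $B_2=\infty$, then $\int\mm_1=\int\mm_2\le n_3$. This
forces $B_1=\infty$ and $\int\mm_1=1$, which is absurd. So $B_2<\infty$. Now
$B_1=\infty$ would give $1+n_3\le2(n_2+n_3)$, that is, $n_1\le n_2$. Thus the
limit solves \eqref{dens}.

For any solution of \eqref{dens}, $F_i(\phi)=\int_0^\phi\mm_i$ is obtained by
truncating $\int_0^\phi\varrho_i$ at plus and minus half the prescribed mass.
Given two solutions, let $F$ be the difference of the vectors $(F_1,F_2)$. The
difference of the vectors $(\int_0^\phi\varrho_i)_i$ is $-\mathcal KF$, since
both are odd and have the same derivative. Truncation is nondecreasing and
$1$-Lipschitz, so $\|F\|^2\le-(F,\mathcal KF)$. By \eqref{coer}, $F=0$. This
proves uniqueness, and hence convergence of the whole sequence.

It follows that the measures $\sum_j\delta_{\phi_j}/LZ_1'(\phi_j)$ and
$\sum_l\delta_{\psi_l}/LZ_2'(\psi_l)$ converge weakly to Lebesgue measure on the
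two intervals. Divide the Jacobian by the product of all the $LZ_i'$ at the
roots, and expand in principal minors. By Hadamard's inequality the result
converges to the Fredholm determinant of $1+\mathcal K$ on these intervals. This
is nonzero by \eqref{coer}.
\end{proof}

\subsection{Identification of the ground state}

\begin{Theorem}\label{gs}
In the limit \eqref{TL}, for all large $L$ there is a regular solution for which
$\det G$ and all $D_w$ are nonzero, and $\Psi(\bl,\bz)$ and $\Psi^*(\bl,\bz)$ are
nonzero multiples of $\Omega$. The system \eqref{dens} has a unique solution. For
continuous $F$,
\begin{equation}\label{meas}
\sum_{\la\in\bl}\frac{F(\la)}{D_\la}\to\int_{\Gamma_1}F(\la)\frac{d\la}{2\pi i},
\qquad
\sum_{z\in\bz}\frac{F(z)}{D_z}\to\int_{\Gamma_2}F(z)\frac{dz}{2\pi i}.
\end{equation}
\end{Theorem}

\begin{proof}
Apply Lemma~\ref{cond} to a sequence of would-be counterexamples. It shows that,
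for large $L$, all regular solutions with $p\in[0,|q|]$ are uniformly bounded,
have nonzero Jacobian, and have $Z_1'>0$ on $[\phi_1,\phi_a]$. Fix such an $L$.
The set of regular solutions over $[0,|q|]$ is compact. By the implicit function
theorem it is locally a graph over $p$; the symmetry is preserved by local
uniqueness. So the regular solution at $p=0$,
\[
\phi_j=\frac{2\pi}{L'}\Bigl(j-\frac{a+1}2\Bigr),\qquad
\psi_l=\frac{2\pi}a\Bigl(l-\frac{b+1}2\Bigr),\qquad L'=N_1+N_3,
\]
extends to a continuous branch. For $p>0$ on this branch,
\[
D_{\la_j}x_1'(\phi_j)=2\pi iLZ_1'(\phi_j),\qquad
D_{z_l}x_2'(\psi_l)=2\pi iLZ_2'(\psi_l).
\]
This gives $D_w\ne0$ and \eqref{meas}.

Since $\det G\ne0$, the roots extend to symmetric analytic functions of $\bx$
near $0$. For small distinct $\xi_j$, the only possible failure of genericity is
$z_l=\xi_j^-$. By symmetry this does not hold identically. Thus the data are
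generic for a dense set of small $\bx$, and \eqref{norm} holds at $\bx=0$ by
continuity. So $\Psi\ne0$ along the branch, and by Proposition~\ref{eig} it is an
eigenvector.

We now let $p\to0$. Let $s_1<\dots<s_a$ be the sites with $\alpha_s\ne1$, and let
$s_{j_1}<\dots<s_{j_b}$ be the holes among them. Up to a factor independent of
$\alpha$, the component $\Psi_\alpha$ is the antisymmetrization in the $\phi_k$
of
\[
\prod_ke^{-is_k\theta_1(\phi_k)}\prod_{j<k}e^{-\frac i2\theta_2(\phi_j-\phi_k)}\,
\det_{l,n}\frac{\prod_{k<j_n}e^{-i\theta_1(\psi_l-\phi_k)}}
{1-pe^{i\ve(\phi_{j_n}-\psi_l)}} .
\]
At $p=0$ this is a constant times $\det(e^{-i\phi_jy_k})\det(e^{-i\psi_lj_n})$,
where $y_k\in[0,L']$ counts the letters $1$ and $3$ at sites $\le s_k$. By
Vandermonde's formula it is proportional to
\[
\prod_{j<k}\sin\frac{\pi(y_k-y_j)}{L'}\prod_{l<n}\sin\frac{\pi(j_n-j_l)}a .
\]
This is nonnegative. It is positive exactly on the words in which each $2$ is
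cyclically preceded by a $1$.

On the other hand, $pH$ tends to the diagonal matrix with entries
$-N_3-\#\{j:\alpha_j\alpha_{j+1}=12\}$. Its lowest eigenspace is spanned by the
same words. Any limit point of $\Omega$ is a nonnegative unit vector in that
eigenspace. So for small $p$ the eigenvector $\Psi$ is not orthogonal to
$\Omega$, and hence it is proportional to $\Omega$. At every $p>0$ it is either
proportional or orthogonal to $\Omega$. By continuity it stays proportional along
the branch. Finally, by \eqref{inv}, $\Psi^*$ is a nonzero multiple of the
complex conjugate of $\Psi$.
\end{proof}

\section{Local operators}

\subsection{Removing and attaching a site}

Write $\Psi(T)$ for the Bethe vector of a system of lists $T=(\bx,\bu,\bv)$. In
$T+S$ the new variables are put at the ends of their lists. For $S\subset T$, let
$\sgn(S,T)$ be the sign of moving the elements of $S$ to the ends of their lists.
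Let $\eta^0,\eta^1,\eta^2$ be variables of colours $0,1,2$ with the same value
$\eta$, and put $\Xi=\eta^0+\eta^1+\eta^2$. By \eqref{Psi},
\begin{equation}\label{rem}
\Psi(T+\eta^0)=\sum_{S=\emptyset,\{u\},\{u,v\}}
\sgn(S,T)\,\zeta(T-S,\eta^0+S)\,\Psi(T-S)\otimes|1+\#S\rangle .
\end{equation}
The following inverse relation takes the place of the action formulae of
\cite{H2}. It is proved in appendix A.

\begin{Proposition}\label{att}
Let $T'=T+\Xi$. For $k=1,2,3$,
\begin{equation}\label{app}
\zeta(T,\Xi)\,\Psi(T)\otimes|k\rangle=
\sum_{S\subset T'}\sgn(S,T')\,\frac{\zeta(T'-S,S)}{h(v,\eta)}\,\Psi(T'-S).
\end{equation}
Here $S$ has the form $\{u,v\}$, $\{v\}$, $\emptyset$ for $k=1,2,3$ respectively,
and $h(v,\eta)$ is omitted for $k=3$.
\end{Proposition}

\subsection{Expectation values on a finite chain}

Let $E_{\alpha\beta}=E_{\alpha_1\beta_1}\otimes\dots\otimes E_{\alpha_m\beta_m}$
act on the last $m$ sites. We number these sites $1,\dots,m$ and call their
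inhomogeneities $\bar\eta=(\eta_1,\dots,\eta_m)$. Assume that $\alpha$ is a
rearrangement of $\beta$, since otherwise the expectation value is zero. The sets
\begin{equation}\label{MN}
\cM=\{-j:\beta_j\ge2\}\cup\{j:\alpha_j=1\},\qquad
\cN=\{-j:\beta_j=3\}\cup\{j:\alpha_j\le2\}
\end{equation}
then have $m$ elements each.

We compute $E_{\alpha\beta}\Psi(\bl,\bz)$ in steps numbered
$-m,\dots,-1,1,\dots,m$. Step $-j$ removes site $j$ by \eqref{rem}, keeping the
component $\beta_j$. Step $j$ attaches it again, in the state $\alpha_j$, by
\eqref{app}. Each step $r\in\cM$ discards a variable $\mu_r\in\bl\cup\bar\eta$ of
colour $1$. Each step $s\in\cN$ discards a variable $\nu_s\in\bz\cup\bar\eta$ of
colour $2$. Call the choices \emph{admissible} if
\begin{itemize}
\item[(i)] the $\mu_r$ are distinct, and the $\nu_s$ are distinct;
\item[(ii)] $\nu_s=\eta_k$ implies $k\le s$;
\item[(iii)] $\mu_r=\eta_k$ implies $\nu_s=\eta_k$ for some $s\le r$.
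\end{itemize}
Only these contribute: discarding $\eta_k^1$ while $\eta_k^2$ remains gives the
factor $\zeta(\eta_k^2,\eta_k^1)=0$. For $1\le j\le m$ and $s\in\cN$, put
\begin{gather}
P_{-j}(\mu)=\prod_{k<j}h(\mu,\eta_k)\prod_{k>j}(\mu-\eta_k),\qquad
P_j(\mu)=d(\mu,\bar\eta),\notag\\
Q_{-j}(\nu)=h(\nu,\bar\eta),\qquad
Q_j(\nu)=\prod_{k\le j}(\eta_k-\nu)\prod_{k\ge j}h(\nu,\eta_k),\label{PQ}\\
w_s(\nu)=\frac1{Q_s(\nu)}\prod_{r\in\cM,\ r<s}(\nu-\mu_r)
\prod_{r\in\cM,\ r>s}h(\nu,\mu_r).\notag
\end{gather}

Let $\cD$ be the determinant of the following bordering of $G$. Its columns are
indexed by the roots $w$, then by $k=1,\dots,m$, then by $s\in\cN$. Its rows are
indexed by the roots, and then by two copies of $\cM$.
\[
\begin{array}{l|cccc}
& w & k & s,\ \nu_s=z' & s,\ \nu_s=\eta_k\\ \hline
\la & G_{\la w} & t(\eta_k^-,\la) & 0 & 0\\
z & G_{zw} & 0 & \delta_{zz'} & -g(z,\eta_k)\\
r\text{ (first copy)} & \delta_{\mu_rw} & \delta_{\mu_r\eta_k} & 0 & 0\\
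r\text{ (second copy)},\ \mu_r\in\bl & (\tilde w-\mu_r)^{-1} &
(\eta_k^--\mu_r)^{-1} & 0 & (\eta_k-\mu_r)^{-1}\\
r\text{ (second copy)},\ \mu_r\in\bar\eta & 0 & 0 & 0 & -\delta_{\mu_r\eta_k}
\end{array}
\]
Here $\tilde\la=\la^-$ and $\tilde z=z$.

\begin{Proposition}\label{sum}
Under the hypotheses of Theorem~\ref{slav},
\begin{equation}\label{SUM}
\frac{\langle\Psi^*,E_{\alpha\beta}\Psi\rangle}{\langle\Psi^*,\Psi\rangle}
=\frac{\prod_{j\le k}h(\eta_j,\eta_k)}{\prod_{j<k}(\eta_k-\eta_j)}
\sum_{\rm admissible}
\frac{\prod_{r\in\cM}P_r(\mu_r)\prod_{s\in\cN}w_s(\nu_s)}
{\prod_{r<r'}(\mu_{r'}-\mu_r)h(\mu_r,\mu_{r'})}\,\frac{\cD}{\det G},
\end{equation}
provided $\det G\ne0$. In this formula $P_r(\eta_k)$ stands for the derivative
$P_r'(\eta_k)$, and $w_s(\eta_k)$ for the residue of $w_s$ at $\eta_k$.
\end{Proposition}

\begin{proof}
By (iii), Proposition~\ref{red} applies to each Bethe vector in the expansion.
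The factors are collected in appendix B.
\end{proof}

\section{Correlation functions}

\subsection{The integral formula}

Write $[d\la]=d\la/2\pi i$. For $\mu$ near $\Gamma_1$ and $z,y$ near $\Gamma_2$,
define $\rho,\tau,\sigma$ by
\begin{equation}\label{lin}
\begin{gathered}
\rho(\mu|y)+\int_{\Gamma_1}K(\mu,\la)\rho(\la|y)[d\la]
+\int_{\Gamma_2}t(z,\mu)\tau(z|y)[dz]=t(y,\mu),\\
\tau(z|y)+\int_{\Gamma_1}g(z,\la)\rho(\la|y)[d\la]=0,\\
\sigma(\mu|y)=\frac1{y-\mu}-\int_{\Gamma_1}\frac{\rho(\la|y)}{\la^--\mu}[d\la]
-\int_{\Gamma_2}\frac{\tau(z|y)}{z-\mu}[dz].
\end{gathered}
\end{equation}
Put $y=x_2(\psi)$, $\hat\rho=(\rho\circ x_1)x_1'/2\pi i$ and
$\hat\tau=-(\tau\circ x_2)x_2'/2\pi i$. The first two equations become the
linear equations of \eqref{dens}, with the source $K_1(\phi-\psi)$. So by
\eqref{coer} they have a unique solution. It is holomorphic in its arguments.
Note that $0^-=-1/q$ is the midpoint of $\Gamma_2$.

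We use three functions of $y$, whose values are pairs of functions of $\mu$. For
$\mu$ near $\Gamma_1$, set
\[
\vX(y)=\binom{\rho(\mu|y)}{\sigma(\mu|y)},\qquad
\vY(y)=\int_{\Gamma_2}\frac{\vX(z)-\vX(y)}{z-y}[dz],\qquad
\vW(y)=\binom0{(\mu-y)^{-1}}.
\]
For $\mu$ on a small circle around $0$, keep $\vW$, and set
$\vX(y)=\binom{(\mu-y^+)^{-1}}0$ and $\vY=0$. Given $(\mu_r)_{r\in\cM}$, such a
pair defines a column of length $2m$: list the first components in increasing
order of $r$, and then the second components.

Let $\vX_k$ and $\vY_k$ be the coefficients of $\xi^k$ in $\vX(\xi^-)$ and
$\vY(\xi^-)$. Take \eqref{PQ} at $\bar\eta=0$, so that
\[
P_{-j}=(q\mu+1)^{j-1}\mu^{m-j},\quad P_j=\mu^m,\quad
Q_{-j}=(q\nu+1)^m,\quad Q_j=(-\nu)^j(q\nu+1)^{m-j+1}.
\]
For $s\in\cN$ put
\begin{equation}\label{V}
\vV_s=\Res_{\nu=0}w_s(\nu)\bigl(\vW(\nu)+\vY(\nu^-)\bigr)
+\Res_{\nu=0^-}w_s(\nu)\vY(\nu).
\end{equation}

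\begin{Theorem}\label{main}
In the thermodynamic limit \eqref{TL}, the ground state expectation value of
every local operator converges. The limit $\langle E_{\alpha\beta}\rangle$ is
zero unless $\alpha$ is a rearrangement of $\beta$. In that case, with $\cM,\cN$
as in \eqref{MN},
\begin{equation}\label{MAIN}
\langle E_{\alpha\beta}\rangle=
\Bigl(\prod_{r\in\cM}\int_{\mathcal C_r}[d\mu_r]\Bigr)
\frac{\prod_{r\in\cM}P_r(\mu_r)}{\prod_{r<r'}(\mu_{r'}-\mu_r)\,h(\mu_r,\mu_{r'})}\,
\det\bigl(\vX_0,\dots,\vX_{m-1},(\vV_s)_{s\in\cN}\bigr).
\end{equation}
For $r<0$ the contour $\mathcal C_r$ is $\Gamma_1$. For $r>0$ it is $\Gamma_1$
together with a small clockwise circle around $0$. The integrand is regular on
the contours.

For large finite $L$, \eqref{MAIN} holds exactly if the integrals over $\Gamma_1$
and $\Gamma_2$ are replaced everywhere by the sums in \eqref{meas}.
\end{Theorem}

\begin{proof}
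Fix a large $L$, and deform the ground state roots to small generic $\bx$, as in
the proof of Theorem~\ref{gs}. Until step 5, $\rho,\sigma,\vX,\vY$ are defined
with sums in place of integrals. We call the two rows of $r\in\cM$ \emph{root
rows} if $\mu_r\in\bl$, and \emph{site rows} if $\mu_r\in\bar\eta$.

\emph{Step 1: the Schur complement.} The ratio $\cD/\det G$ is the determinant
of the Schur complement of $G$, of size $2m$. Let $\mathbf t(y)$ have the entries
$t(y,\la)$ at $\la$ and $0$ at $z$. Then $G^{-1}\mathbf t(y)$ has the entries
$\rho(\la|y)/D_\la$ and $\tau(z|y)/D_z$. For the unit vector $\mathbf 1_z$ we have
$G\mathbf 1_z=D_z\mathbf 1_z+\mathbf t(z)$, whence
\[
G^{-1}\mathbf 1_z=\bigl(\mathbf 1_z-G^{-1}\mathbf t(z)\bigr)/D_z .
\]
Take the factor $-1/D_{\mu_r}$ out of each first root row. In the root rows,
column $k$ is now $\vX(\eta_k^-)$. Column $s$ is
\[
-\frac{\vX(z)}{D_z}\quad\text{if }\nu_s=z,\qquad
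-\vW(\eta_k)+\sum_z\frac{g(z,\eta_k)\vX(z)}{D_z}\quad\text{if }\nu_s=\eta_k .
\]
The site rows are unchanged.

\emph{Step 2: the sum over the $\nu_s$.} Let $c_{sk}$ and $c^-_{sk}$ be the
residues of $w_s$ at $\eta_k$ and $\eta_k^-$. These are its only possible poles,
and it vanishes at infinity. Therefore
\[
w_s(z)-\sum_kc_{sk}\,g(z,\eta_k)=\sum_k\frac{c_{sk}+c^-_{sk}}{z-\eta_k^-}.
\]
We may drop all admissibility conditions except that the $\mu_r$ are distinct. A
repeated $\nu_s$ gives equal columns. If (ii) fails, then $c_{sk}=0$. If (iii)
fails, then either a site row is zero, or the factor $\nu-\mu_r$ makes the
relevant $c_{sk}$ zero.

The sums over the $\nu_s$ can thus be done column by column. Take a factor $-1$
out of each of these $m$ columns. In the root rows, column $s$ becomes
\begin{equation}\label{Veta}
\sum_k\Bigl(c_{sk}\vW(\eta_k)+(c_{sk}+c^-_{sk})\vY(\eta_k^-)\Bigr)
+\sum_k(c_{sk}+c^-_{sk})\,\vartheta_k\,\vX(\eta_k^-),
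\end{equation}
where $\vartheta_k=\sum_z1/\bigl(D_z(z-\eta_k^-)\bigr)$. If $\mu_r=\eta_k$, the
first site row has a single nonzero entry, a $1$ in column $k$. The second has
the entries $c_{sk}$ in the columns $s$, and zeros elsewhere.

\emph{Step 3: removing the singular sums $\vartheta_k$.} Each term of the last
sum in \eqref{Veta} can be deleted without changing the determinant. If no
$\mu_r$ equals $\eta_k$, this is a column operation. Suppose $\mu_r=\eta_k$. From
\eqref{PQ} we read off three cases:
\begin{itemize}
\item if $r<k$, all $c_{sk}$ vanish;
\item if $r>k$, all $c^-_{sk}$ vanish;
\item if $r=k$, both $c_{sk}$ and $c^-_{sk}$ vanish for $s\ne k$.
\end{itemize}
So either the second site row of $r$ is zero, or the deletion subtracts multiples
of that row from the root rows.

\emph{Step 4: contour integrals.} Let $\vV_s$ now denote the first sum in
\eqref{Veta}, and consider
\begin{equation}\label{integrand}
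\frac{\prod_rP_r(\mu_r)}{\prod_{r<r'}(\mu_{r'}-\mu_r)h(\mu_r,\mu_{r'})}\,
\det\bigl(\vX(\eta_1^-),\dots,\vX(\eta_m^-),(\vV_s)_{s\in\cN}\bigr),
\end{equation}
with each $\mu_r$ near $\Gamma_1$ or, if $r>0$, near $0$. The factors $h$ do not
vanish there. When $\mu_r=\mu_{r'}$, two pairs of rows coincide, so the
determinant has a double zero. Thus \eqref{integrand} is regular and zero on the
diagonals, and repeated roots may be allowed in the sums.

For $\mu_r$ near $0$, the determinant has poles of order at most two at the
$\eta_k$, and $P_r$ has simple zeros there. So \eqref{integrand} has at most
simple poles. The residue at $\mu_r=\eta_k$ replaces $P_r$ by $P_r'(\eta_k)$, and
the two rows of $r$ by the site rows of step 2. Two variables cannot both
contribute a residue at the same $\eta_k$, because of the zero on the diagonal.

Hence the sum over $\mu_r$ in \eqref{SUM} is the operation $-\sum_\la D_\la^{-1}$,
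plus the sum of residues at $\bar\eta$ if $r>0$. The sign $(-1)^m$ of step 2
reverses the sign of each operation. This gives the contours $\mathcal C_r$.

Now let $\bx\to0$. The columns $\vX(\eta_k^-)$ and the denominator
$\prod_{j<k}(\eta_k-\eta_j)$ produce $\vX_0,\dots,\vX_{m-1}$. The columns $\vV_s$
are contour integrals around $0$ and $0^-$, and tend to \eqref{V}. Also
$h(0,0)=1$. With Theorem~\ref{gs}, this proves the formula for finite $L$.

\emph{Step 5: the limit.} The measures in \eqref{meas} converge weakly, have
bounded total variation, and are supported in arbitrarily small neighbourhoods
of the arcs. The kernels in \eqref{lin} are holomorphic there. Write $\rho$ and
$\tau$ as ratios of Fredholm series. These converge term by term, and are
dominated by Hadamard's inequality. The limiting denominator is nonzero by
\eqref{coer}. So $\rho,\sigma,\vX,\vY$ converge uniformly on complex
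neighbourhoods of the arcs. By Cauchy's formula their derivatives converge, and
so does the integrand of \eqref{MAIN}, whose singularities on the diagonals are
removable. A last application of \eqref{meas} completes the proof.
\end{proof}

\subsection{Consequences}

For pairs $\mathbf U=(U_1,U_2)$ and $\mathbf U'=(U_1',U_2')$ of functions of
$\mu$, put
\[
\{\mathbf U,\mathbf U'\}=\int_{\Gamma_1}(U_1U_2'-U_2U_1')[d\mu].
\]
For $m=1$, \eqref{MAIN} gives
\[
\langle E_{11}\rangle=1-\int_{\Gamma_1}\rho(\mu|0^-)[d\mu],\qquad
\langle E_{33}\rangle=q^{-1}\{\vX_0,\vY_0\}.
\]
The first formula agrees with \eqref{dens}. The second extends to any number of
holes.

\begin{Corollary}
Let $(\mathbf U_1,\dots,\mathbf U_{2m})=(\vX_0,\dots,\vX_{m-1},\vY_0,\dots,\vY_{m-1})$.
The probability that $m$ consecutive sites are all empty is
\[
\langle E_{33}^{\otimes m}\rangle
=q^{-m}\Pf\bigl(\{\mathbf U_j,\mathbf U_k\}\bigr)_{j,k=1}^{2m}.
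\]
\end{Corollary}

\begin{proof}
Here $\cM=\cN=\{-m,\dots,-1\}$. Renumber these steps $1,\dots,m$. Since
$h(\xi^-,0)=q^{-1}\xi$, we have $\vV_s=q^{m-2}\sum_kC_{sk}\vY_{k-1}$, where
$\sum_{k=1}^mC_{sk}\xi^{m-k}$ is the numerator of $w_s$ at $\nu=\xi^-$. The values
of these numerators at $\nu=\mu_1,\dots,\mu_m$ form a triangular matrix. This
gives
\[
\det C=(-q^{-2})^{m(m-1)/2}\prod_{r<r'}h(\mu_r,\mu_{r'}),
\]
which cancels the factors $h$ in \eqref{MAIN}. The remaining determinant
$\det(\mathbf U_1,\dots,\mathbf U_{2m})$ is symmetric in the $\mu_r$. By
Vandermonde's formula, the average over permutations of
\[
\prod_r(q\mu_r+1)^{m-r}\mu_r^{r-1}\Big/\prod_{r<r'}(\mu_{r'}-\mu_r)
\]
is $1/m!$. Placing the two rows of each $r$ next to each other cancels the sign
$(-1)^{m(m-1)/2}$. The result now follows from de Bruijn's identity \cite{dB}:
with this order of rows, $\frac1{m!}$ times the integral of the determinant is
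the Pfaffian of the $\{\mathbf U_j,\mathbf U_k\}$.
\end{proof}

\begin{Corollary}\label{zero}
Let $q=-1$, fix $n_3\in(0,1)$, and let $n_1-n_2\downarrow0$. Then $B_1\to\infty$,
and $B_2$ has a finite limit. All correlation functions converge. Their limits
are given by \eqref{MAIN} with $\Gamma_1=\frac12+i\mathbb R$, and the integrals
converge absolutely.
\end{Corollary}

\begin{proof}
Take a limit point of the solutions of \eqref{dens}. As in Lemma~\ref{cond}, it
has $\varrho_1>0$ and $B_2<\infty$. If $B_1$ were finite, we would get
$\int\varrho_1=1-n_2=\int\mm_1$, contrary to $\varrho_1>0$. So $B_1=\infty$. The
limit point then solves \eqref{dens}, and $\varrho_1$ decays exponentially by
\eqref{pos}. The uniqueness argument of Lemma~\ref{cond} applies, so $B_2$
converges.

By \eqref{coer}, the restrictions of $\hat\rho$ and $\hat\tau$ to their intervals
converge in $L^2$, locally uniformly in $y$. Hence $\vX$ and $\vY$ converge
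locally uniformly, and are bounded in a strip around $\frac12+i\mathbb R$. As in
\eqref{pos},
\[
\hat\rho=\kappa(\cdot-\psi)+\kappa*(\hat\tau1_{[-B_2,B_2]})
+\kappa*K_1*(\hat\rho1_{|\phi|>B_1}).
\]
The first two terms are $O(e^{-\pi|\phi|})$, and $\int\kappa*K_1=\frac12$. So the
$L^1$ norm of $\hat\rho1_{|\phi|>B_1}$ is $O(e^{-\pi B_1})$. It follows that
$\hat\rho=O(e^{-\pi|\phi|})$ within a fixed small complex distance of
$[-B_1,B_1]$, uniformly in $B_1$.

Each term of the determinant in \eqref{MAIN} contains one such factor for every
$\mu_r\in\Gamma_1$. All other factors grow at most polynomially, and Cauchy's
formula handles the removable singularities. Dominated convergence finishes the
proof.
\end{proof}

\noindent\emph{Remark.} For $-1<q<0$, Theorem~\ref{main} covers $n_1=n_2$
directly. For $q=-1$ we have defined the unpolarized state by letting the
magnetization vanish after $L\to\infty$. We have not proved that these two limits
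commute.

\section*{Appendix A.}

\emph{The exchange relation.} The weights between two neighbouring sites $j,j+1$
and the rest of the chain depend only on $S_j\cup S_{j+1}$. So it suffices to
take $L=2$ and $\bx=(\xi,\xi')$. Let $\delta$ denote the change under
$\xi\leftrightarrow\xi'$, divided by $\xi'-\xi$. We must show that
$h(\xi',\xi)\,\delta\Psi=e\Psi$.

For $a=0$ both sides vanish. For $a=1$ and $k=2,3$ we have $\Psi_{k1}=u-\xi'$ and
$\Psi_{1k}=h(u,\xi)$. Thus $\delta\Psi_{k1}=1$, $\delta\Psi_{1k}=-q^{-1}$ and
$\Psi_{1k}-q\Psi_{k1}=h(\xi',\xi)$, as required.

For $a=2$, $\Psi_\alpha$ is the antisymmetrization in $u,u'$ of
$h(u,u')(u-\xi')h(u',\xi)\chi_\alpha$, where
\[
\chi_{22}=1,\quad\chi_{32}=v-u',\quad\chi_{23}=h(v,u),\quad
\chi_{33}=(v-v')h(u',u).
\]
We have $\chi_{23}-q\chi_{32}=h(u',u)$ and $\delta[(u-\xi')h(u',\xi)]=h(u',u)$.
The antisymmetrization of $(u-\xi')h(u',\xi)$ is $(u-u')h(\xi',\xi)$. With
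$Y=(u-u')h(u,u')h(u',u)$, this gives
\begin{gather*}
\delta\Psi_{22}=0,\qquad\delta\Psi_{32}=Y,\qquad\delta\Psi_{23}=-q^{-1}Y,\\
\Psi_{23}-q\Psi_{32}=Yh(\xi',\xi),\qquad\Psi_{33}=(v-v')Yh(\xi',\xi).
\end{gather*}
Since $\delta h(\xi',\xi)=-(q+q^{-1})$, the relation holds in every case.

\medskip
\emph{Proof of Proposition~\ref{att}.} Let $\Phi_k(T)$ be the left side of
\eqref{app}. Write $\epsilon_x=\sgn(x,T)$ and $\Theta_u=h(u,\eta)h(\eta,u)$.
Apply \eqref{rem} to $T+\eta^1+\eta^2$, to $T+\eta^1$ and to $T$. In a nonzero
term, $\eta^1$ and $\eta^2$ lie on the last site whenever they are present. We
obtain
\begin{align*}
\Psi(T')&=\Phi_3(T),\\
\zeta(T,\eta^2)\Psi(T'-\eta^2)&=\Phi_2(T)+\sum_v\epsilon_v\zeta(T-v,v)\Phi_3(T-v),\\
\zeta(T,\eta^1+\eta^2)\Psi(T+\eta^0)&=\Phi_1(T)
+\sum_u\epsilon_u\Theta_u\zeta(T-u,u)\Phi_2(T-u)\\
&\quad+\sum_{u,v}\epsilon_u\epsilon_v\Theta_u(v-\eta)\zeta(T-u-v,u+v)\Phi_3(T-u-v),
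\end{align*}
with sums over $u,v\in T$. The first two lines give \eqref{app} for $k=3,2$,
since $\sgn(v,T')=-\epsilon_v$ and $\zeta(\Xi,v)=h(v,\eta)$.

Substitute these into the third line. In $\Phi_1(T)$, the coefficient of
$\Psi(T'-u-\eta^2)$ is $-\epsilon_u\Theta_u\zeta(T-u,u+\eta^2)$. That of
$\Psi(T'-u-v)$ is
\[
\epsilon_u\epsilon_v\Theta_u\,\zeta(T-u-v,u+v)\,\bigl[(v-u)-(v-\eta)\bigr].
\]
Both agree with \eqref{app}, because $\zeta(\eta^0+\eta^1,u)=\Theta_u$ and
$\zeta(\eta^2,u)=\eta-u$. So does the coefficient of $\Psi(T+\eta^0)$. The terms
of \eqref{app} with $S=\{\eta^1,v\}$, $v\in T$, are zero. \qed

\section*{Appendix B.}

We prove Proposition~\ref{sum}. Fix an admissible choice, with final lists
$\bu,\bv$. Its contribution is the product of the coefficients of the $2m$ steps,
the ratio $\Pi(\bu,\bv)/\Pi(\bl,\bz)$, and $\det M/\det G$.

\medskip
\emph{Scalar factors.} No factor in the coefficients vanishes, so we may replace
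$d$ by $d_*$ in them. All products then extend multiplicatively to formal
differences of sets. Put $\delta u=\bar\eta-\bar\mu$ and
$\delta v=\bar\eta-\bar\nu$, of colours $1$ and $2$. Let $T_0$ consist of
$\bl,\bz$ and the first $L-m$ sites. From the definition of $\Pi$,
\[
\frac{\Pi(\bu,\bv)}{\Pi(\bl,\bz)}=\zeta(T_0,\delta u+\delta v)\,
\frac{h(\delta u,\bar\eta)\,h(\delta v,\delta u)\,d_*(\delta v,\delta u)}
{\gamma(\delta u)} .
\]
At each step, write the current system as $T_0$, plus the $\eta$'s introduced or
not yet removed, minus the variables already discarded. The factors of the steps
which involve $T_0$ multiply to $\zeta(T_0,\delta u+\delta v)^{-1}$, and cancel.

The table lists the other factors. In it, $d,d_*,h$ without arguments are
evaluated at the pair in the first column, and
$\Theta=h(\mu_r,\eta_k)h(\eta_k,\mu_r)$.
\[
\begin{array}{l|l|l}
\text{pair}&\text{from }\Pi&\text{from the steps}\\ \hline
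\mu_r,\mu_r & \gamma(\mu_r) & 1/\gamma(\mu_r)\\
\mu_r,\mu_{r'}\ (r<r') & 1 & 1/h\\
\nu_s,\mu_r & d_*h & 1/h\text{ if }r\le s,\text{ times }1/d_*\text{ if }r\ge s\\
\nu_s,\eta_k & 1/(d_*h) & h,\ 1,\ d\ \text{ for }k<s,\ k=s,\ k>s\\
\mu_r,\eta_k\ (r<0) & 1/(\Theta\,d_*(\eta_k,\mu_r)) &
 \Theta h,\ \Theta,\ \Theta d\ \text{ for }k<|r|,\ k=|r|,\ k>|r|\\
\mu_r,\eta_k\ (r>0) & 1/(\Theta\,d_*(\eta_k,\mu_r)) &
 \Theta\,d_*(\eta_k,\mu_r)\text{ for }k\le r,\quad\Theta d\text{ for }k>r\\
\eta_j,\eta_k\ (j<k) & -d^2h^2h(\eta_k,\eta_j)^2 &
 1/\bigl(d^2h\,h(\eta_k,\eta_j)^2\bigr)\\
\eta_k,\eta_k & \gamma(\eta_k) & 1
\end{array}
\]

\emph{Signs.} We may postpone all discards until all the $\eta$'s have been
appended. For each discarded variable this costs $(-1)^m$ if its step is
negative, and $(-1)^{m-j}$ if its step is $j>0$. Let $n$ be the number of $\mu_r$
in $\bar\eta$. With the conventions of Proposition~\ref{sum}, the product of
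these signs and the entries of the table is
\begin{equation}\tag{B.1}
(-1)^{n+m(m-1)/2}\,\frac{\prod_{j\le k}h(\eta_j,\eta_k)}{d_*(\bar\eta,\bar\mu)}\,
\frac{\prod_rP_r(\mu_r)\prod_sw_s(\nu_s)}{\prod_{r<r'}h(\mu_r,\mu_{r'})}.
\end{equation}

\emph{The determinant.} The remaining signs, times $\det M$, equal a bordered
determinant. To form it, extend $M$ to all the columns $\bl,\bz,\bar\eta$ and all
the rows $\bl,\bz,\bar\eta$, taking the row of $\eta_k\notin\bu$ to be zero.
Before the rows $\bar\eta$, insert for each $r\in\cM$ a unit row which selects
column $\mu_r$. At the end, add for each $s\in\cN$ a unit column which selects
row $\nu_s$. The two expressions are the same minor up to sign, and their signs
behave alike under permutations of the variables. They agree for
$\bar\mu=\bar\nu=\bar\eta$, so they agree always.

Subtract $\sum_kg(z,\eta_k)\cdot(\text{row }\eta_k)$ from each row $z$. Then
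replace the rows $\bar\eta$ by the following combinations, indexed by $r\in\cM$:
\[
\sum_k\frac{\text{row }\eta_k}{\eta_k-\mu_r}\quad\text{if }\mu_r\in\bl,\qquad
-\text{row }\eta_k\quad\text{if }\mu_r=\eta_k .
\]
For $\mu_r\in\bl$ we have $\sum_{\xi\in I}p_\xi(y)/(\xi-\mu_r)=1/(y-\mu_r)$. So
the result is the matrix of $\cD$, except in the columns $\mu_r$. Outside the
unit rows, the entries of those columns do not affect the determinant. By
Cauchy's determinant formula and its residues, the last transformation has
determinant
\[
(-1)^n\,\frac{\prod_{j<k}(\eta_k-\eta_j)\prod_{r<r'}(\mu_r-\mu_{r'})}
{d_*(\bar\eta,\bar\mu)} .
\]
Dividing (B.1) by it gives \eqref{SUM}. \qed

\end{document}
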